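\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\mv}{\mathbf v}

\begin{document}

\title{The volume polynomial of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
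\keywords{volume polynomial, lattice polytope, mixed volume, Heine--Shephard problem, intersection number}
\subjclass[2020]{Primary 52B20, 52A39; Secondary 14M25, 14T10, 68Q17}

\begin{abstract}
We prove that, for all $n$ and $d$, almost every volume polynomial of $n$ convex bodies in $\R^d$ with integer normalized mixed volumes is the volume polynomial of $n$ lattice polytopes. On the other hand, the volume polynomials of lattice polytopes have an exact description by polynomial inequalities and congruences only when $n=1$, $d=1$, or $n=d=2$, and recognizing them is NP-hard already for nine polygons. Thus, in all the remaining cases, the discrete Heine--Shephard problem has a negative answer as posed, and it reduces to the continuous problem up to a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Vol_d$ be the Euclidean volume in $\R^d$ multiplied by $d!$. By a theorem of Minkowski, every tuple $K=(K_1,\dots,K_n)$ of convex bodies in $\R^d$ has a {\it volume polynomial}
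$$\Vol_d(x_1K_1+\dots+x_nK_n)=\sum_{|\alpha|=d}\binom{d}{\alpha}\V_\alpha(K)\,x^\alpha,\qquad x\in\R^n_{\geq0}.$$
We identify it with the vector of normalized mixed volumes $\mv(K)=(\V_\alpha(K))_\alpha\in\R^N$, where $N=\binom{n+d-1}{d}$. These vectors form a cone $\cV_{n,d}\subset\R^N$, which is closed \cite[Thm.~1]{Shephard}. The Heine--Shephard problem asks for a description of this cone. Heine \cite{Heine} showed that $\cV_{3,2}$ consists of the non-negative symmetric matrices with at most one positive eigenvalue. Shephard \cite{Shephard} showed that $\cV_{2,d}$ consists of the non-negative log-concave sequences without internal zeros. Recently, Folkerts \cite{Folkerts} proved that $\cV_{n,d}$ is semialgebraic if and only if $n\leq2$ or $d\leq 2$, and described it in general by an infinite sequence of quadratic inequalities.

The mixed volumes that occur in toric and tropical intersection theory are those of lattice polytopes. Let $\cV_{n,d}(\Z)\subseteq\cV_{n,d}\cap\Z^N$ be the set of volume polynomials of $n$ lattice polytopes in $\R^d$. Soprunov and Soprunova posed the following {\it discrete Heine--Shephard problem} \cite[Problem 1.1]{SS}.

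\begin{Prob}\label{Pr:main}
Determine $\cV_{n,d}(\Z)$. Can it be described by polynomial inequalities?
\end{Prob}

They proved that $\cV_{2,2}(\Z)=\cV_{2,2}\cap\Z^3$ and conjectured the same for three polygons and for two polytopes of any dimension \cite[Thm.~4.2, Conj.~6.1, 6.2]{SS}. Some arithmetic obstructions are known. Gerrity and Soprunov \cite{GS} found them for the pairwise mixed areas of four polygons. Also, two unimodular simplices define a monomial Cremona transformation, so the known restrictions on multidegrees of Cremona transformations \cite{Johnson}, \cite[Sec.~2.2]{Huh} exclude certain log-concave sequences.

In this paper we treat Problem~\ref{Pr:main} for all $n$ and $d$. Call a point of $\cV_{n,d}\cap\Z^N$ {\it exceptional} if it does not lie in $\cV_{n,d}(\Z)$. Our main result, Theorem~\ref{T:main}, says that the exceptional points have density zero. In particular,
\begin{equation}\label{e:count}
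\#\big(\cV_{n,d}(\Z)\cap[0,H]^N\big)\sim \vol_N\big(\cV_{n,d}\cap[0,1]^N\big)\,H^N\quad\text{as }H\to\infty .
\end{equation}
So, up to a negligible set, integrality is the only property that distinguishes mixed volumes of lattice polytopes from those of convex bodies. The proof uses no description of $\cV_{n,d}$. When $d=2$ or $n=2$ we show, in addition, that all exceptional points lie in a thin layer along the boundary of the cone (Theorem~\ref{T:layer}).

The second question in Problem~\ref{Pr:main} has a negative answer in every non-trivial case other than $n=d=2$, even if congruences are allowed (Theorem~\ref{T:no}). In particular, the two conjectures of \cite{SS} fail, the second one in every dimension $d\geq 3$, and finitely many extra inequalities cannot repair them. Moreover, membership in $\cV_{9,2}(\Z)$ is NP-hard (Theorem~\ref{T:NP}), although $\cV_{9,2}$ is semialgebraic.

As in \cite{SS}, we adjust mixed volumes by cutting off corners. In Section~\ref{S:corners} we show that one common corner suffices to reach every integer point of a large cube in $\R^N$. We also show how to create such a corner, at any scale, while changing the mixed volumes by a comparable amount. This makes the exceptional set porous, and the main result follows in Section~\ref{S:main}. Section~\ref{S:exceptional} contains the negative results, and Section~\ref{S:application} the consequences for intersection numbers. We end with a conjecture in Section~\ref{S:conclusion}.

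\section{Preliminaries}

In this section we fix notation and collect the facts about mixed volumes that we need. Our general reference is \cite{Schneider}.

Clearly, $\cV_{n,d}(\Z)=\Z^N_{\geq0}$ if $n=1$ or $d=1$, so we assume $n,d\geq2$ unless stated otherwise. We write $\cV$ and $\cV(\Z)$ when $n,d$ are understood. Implied constants depend only on $n$ and $d$. On $\R^N$ we use the maximum norm $|\cdot|$. We let $B(z,\rho)$ be the open cube with center $z$ and radius $\rho$, and put $\one=(1,\dots,1)$. The standard simplex is $\Delta=\conv\{0,e_1,\dots,e_d\}$.

A {\it convex body} is a non-empty compact convex set, and $h_K$ denotes its support function. The normalized mixed volume $\V$ is symmetric, multilinear, monotone, and invariant under translations of each argument. It satisfies $\V(K[d])=\Vol_d(K)$, where $K[j]$ stands for $j$ copies of $K$. We extend it by linearity to differences of support functions. If $\varphi$ is such a difference and $P_2,\dots,P_d$ are rational polytopes, then
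\begin{equation}\label{e:facet}
\V(\varphi,P_2,\dots,P_d)=\sum_u\varphi(u)\V(P_2^u,\dots,P_d^u).
\end{equation}
Here $u$ runs over the primitive vectors of $\Z^d$, $P^u$ is the face of $P$ with outer normal $u$, and the mixed volume on the right is normalized by the lattice $u^\perp\cap\Z^d$.

The next lemma expresses the Stanley--Reisner relations of toric geometry, cf.~\cite{Brion}.

\begin{Lem}\label{L:vanish}
Let $\varphi_1,\dots,\varphi_d$ be differences of support functions of polytopes. If the product $\varphi_1\varphi_2$ is identically zero, then $\V(\varphi_1,\dots,\varphi_d)=0$.
\end{Lem}

\begin{proof}
Take a simple polytope on whose normal cones all the $\varphi_j$ are linear. Its volume is a polynomial in the support numbers, no monomial of which involves two disjoint facets. Polarizing, we write $\V(\varphi_1,\dots,\varphi_d)$ as a linear combination of products $\varphi_1(u_1)\cdots\varphi_d(u_d)$ with $u_1,\dots,u_d$ in a common normal cone. On each such cone one of the linear functions $\varphi_1,\varphi_2$ vanishes.
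\end{proof}

For $a\in\Z^d_{>0}$ put $F_a=\conv\{a_1e_1,\dots,a_de_d\}$, $S_a=\conv(\{0\}\cup F_a)$, and
$$\psi_a(u)=h_{F_a}(u)-h_{S_a}(u)=\min\big\{0,\,\max_k a_ku_k\big\}.$$
This function vanishes outside the open negative orthant. Define
$$\mu(a^1,\dots,a^d)=-\V(\psi_{a^1},\dots,\psi_{a^d}).$$
This is an instance of the {\it mixed covolume}, see \cite{KK}. Since $\psi_ah_{S_b}=0$ for all $a,b$, Lemma~\ref{L:vanish} and \eqref{e:facet} give two expressions for it:
\begin{align}
\mu(a^1,\dots,a^d)&=\V(S_{a^1},\dots,S_{a^d})-\V(F_{a^1},\dots,F_{a^d})\label{e:mu1}\\
&=\sum_w\min_k(a^1_kw_k)\V(F_{a^2}^{-w},\dots,F_{a^d}^{-w}),\label{e:mu2}
\end{align}
where $w$ runs over the primitive vectors of $\Z^d_{>0}$. Regard $a^1,\dots,a^d$ as the rows of a matrix. By \eqref{e:mu1}, multiplying one row or one column by $\lambda$ multiplies $\mu$ by $\lambda$. By \eqref{e:mu2} and symmetry, $\mu$ is non-decreasing in every entry.

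For an $n\times d$ matrix $A$ with rows $a^1,\dots,a^n\in\Z^d_{>0}$ we let $\mu(A)\in\Z^N$ be the vector with coordinates $\mu_\alpha(A)=\mu(a^1[\alpha_1],\dots,a^n[\alpha_n])$.

\begin{Ex}
For $n=d=2$ the matrices
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&2\\1&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$
give the vectors $(1,1,1)$, $(2,1,1)$, $(1,1,2)$, which form a basis of $\Z^3$.
\end{Ex}

\section{Corners}\label{S:corners}

In this section we prove the two propositions on which the main result rests. Let $S$ be a $d$-simplex with a vertex at the origin, and let $\Gamma$ be the cone it spans. We call $S$ a {\it corner} of the tuple $K$ if there are points $p_i$ such that
$$p_i+S\subseteq K_i\subseteq p_i+\Gamma\quad\text{for }1\leq i\leq n.$$
A tuple with a corner of normalized volume $\tau$ also has corners of all smaller volumes. If the $K_i$ are lattice polytopes and $S$ is $r$ times a unimodular simplex, we speak of a {\it lattice corner of size $r$}. After a unimodular transformation and translations, a lattice corner takes the form below.

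\begin{Lem}\label{L:cut}
Let $P$ be a tuple of lattice polytopes with $r\Delta\subseteq P_i\subseteq\R^d_{\geq0}$, and let $A$ be an $n\times d$ matrix with integer entries $1\leq a^i_k\leq r$. Then the sets $P_i'=\{y\in P_i:\sum_ky_k/a^i_k\geq1\}$ are lattice polytopes, and $\mv(P')=\mv(P)-\mu(A)$.
\end{Lem}

\begin{proof}
If $u\leq0$ then $h_{P_i}(u)=0$ and $h_{P_i'}(u)=\max_ka^i_ku_k$. If $u$ has a positive coordinate, then every removed point $y$ satisfies $\la u,y\ra\leq \max_k\la u,re_k\ra$, and so $h_{P_i'}(u)=h_{P_i}(u)$. Thus $h_{P_i'}=h_{P_i}+\psi_{a^i}$, which shows that $P_i'$ is a lattice polytope. Now expand $\V_\alpha(P')$ by multilinearity. The terms that contain both some $h_{P_i}$ and some $\psi_{a^j}$ vanish by Lemma~\ref{L:vanish}.
\end{proof}

\begin{Lem}\label{L:generate}
The vectors $\mu(A)$ generate the group $\Z^N$.
\end{Lem}

\begin{proof}
We first show that $\mu(a^1,\dots,a^d)=1$ whenever $a^j_j=1$ for all $j$. By \eqref{e:mu1} this holds if all entries equal $1$. By monotonicity, it remains to treat the case when all off-diagonal entries equal some $m\geq2$. Consider a non-zero term of \eqref{e:mu2}. None of the faces $F_{a^j}^{-w}$ with $j\geq2$ is a point. If $w_j=\min_kw_k$ then $F_{a^j}^{-w}=\{e_j\}$, so this minimum is attained only at $k=1$. It follows that $F_{a^j}^{-w}=[e_j,me_1]$ for all $j\geq2$, and that $w=(1,m,\dots,m)$. The vectors $e_j-me_1$ form a basis of $w^\perp\cap\Z^d$, so this single term equals $1$.

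Now fix a prime $q$ and a multi-index $\alpha$. Partition $\{1,\dots,d\}$ into blocks $I_1,\dots,I_n$ of sizes $\alpha_1,\dots,\alpha_n$. Define $A$ by $a^i_k=1$ for $k\in I_i$ and $a^i_k=q$ otherwise. To compute $\mu_\beta(A)$, let $X=\{i:\beta_i>\alpha_i\}$ and take the square matrix in which the row $a^i$ appears $\beta_i$ times. For each $i\in X$, multiply the columns in $I_i$ by $q$ and divide the copies of $a^i$ by $q$. The entries remain positive integers. Every copy of $a^i$ now has ones in the block $I_i$. If $i\in X$, it also has ones in all blocks $I_j$ with $j\notin X$. Match $\min(\alpha_i,\beta_i)$ copies of each $a^i$ with columns in $I_i$, and match the remaining rows with the remaining columns. All matched entries equal $1$, so by the first paragraph
$$\mu_\beta(A)=q^{\sum_{i\in X}(\beta_i-\alpha_i)}.$$
Hence $\mu(A)$ is congruent modulo $q$ to the basis vector indexed by $\alpha$. A subgroup of $\Z^N$ that maps onto $(\Z/q\Z)^N$ for every prime $q$ is all of $\Z^N$.
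\end{proof}

\begin{Prop}\label{P:cube}
There exist $\xi\in\R^N$ and $\kappa\in(0,1)$, depending only on $n$ and $d$, with the following property. Let $K$ be a tuple of convex bodies with a corner of volume $\tau$, and suppose that
\begin{equation}\label{e:large}
|\mv(K)|\leq\kappa\,\tau^{1+1/d}.
\end{equation}
Then every integer point of the cube $\cQ(K,\tau)=B(\mv(K)-\tau\xi,\,\kappa\tau)$ lies in $\cV(\Z)$.
\end{Prop}

\begin{proof}
Fix matrices $A_1,\dots,A_J$ such that the $\mu(A_j)$ generate $\Z^N$. Then every $y\in\Z^N$ is a combination of the $\mu(A_j)$ with integer coefficients of size $O(|y|)$. Let $a$ be the largest entry of these matrices, and put $m=Jd$. The implied constants below do not depend on $\kappa$, which will be chosen small.

\smallskip\noindent{\it Step 1: rounding.} Put $r=\tau^{1/d}$. Since $\tau\leq|\mv(K)|$, condition \eqref{e:large} gives $r\geq1/\kappa$. After translations and a volume-preserving linear map we have $r\Delta\subseteq K_i\subseteq\R^d_{\geq0}$. Let $P_i=\conv(K_i\cap\Z^d)$. For $y\in(1-2d/r)K_i$ we have $y+[0,2]^d\subseteq y+2d\Delta\subseteq K_i$, and therefore $y+(1,\dots,1)\in P_i$. Thus $P_i$ lies between $K_i$ and a translate of $(1-2d/r)K_i$. By monotonicity,
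\begin{equation}\label{e:round}
|\mv(P)-\mv(K)|\leq 2d^2|\mv(K)|/r\leq2d^2\kappa\tau.
\end{equation}
The tuple $P$ has a lattice corner of size $4^mab$, where $b=\lfloor r/(4^ma)\rfloor\geq 2$.

\smallskip\noindent{\it Step 2: cutting.} Consider any tuple of lattice polytopes with the corner $4s\Delta$ at the origin, where $s\in\Z_{>0}$. Apply Lemma~\ref{L:cut} with all entries equal to $2s$. This subtracts $(2s)^d\one$ from the volume polynomial and creates lattice corners of size $2s$ at the vertices $2se_1$ and $2se_2$. At the first of them we may apply Lemma~\ref{L:cut} again, with any matrix whose entries are at most $s$. This second cut removes only points with $y_1>s$, so a lattice corner of size $s$ survives at $2se_2$.

Starting from $P$, we repeat this operation $m$ times, with $s=4^{m-1}ab,\dots,4ab,ab$. In total we subtract $c_1b^d\one$, where $c_1=\sum_{l=0}^{m-1}(2\cdot4^la)^d$, together with at most $m$ vectors $\mu(A)$. Here the matrices $A$ may be chosen freely among those with entries at most $ab$.

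For $1\leq g<b$ and $0\leq l<d$, multiply the first column of $A_j$ by $g$ and the next $l$ columns by $b$. The resulting matrix $A$ has entries at most $ab$ and satisfies $\mu(A)=gb^l\mu(A_j)$. Using expansions in base $b$, we conclude that
\begin{equation}\label{e:reach}
\mv(P)-c_1b^d\one-\sum_{j=1}^Js_j\mu(A_j)\in\cV(\Z)\quad\text{for all integers }0\leq s_j<b^d.
\end{equation}

\smallskip\noindent{\it Step 3: the choice of the $s_j$.} Put $\xi=(4^ma)^{-d}\big(c_1\one+\frac12\sum_j\mu(A_j)\big)$, and let $z\in\cQ(K,\tau)\cap\Z^N$. We have $b^d=(4^ma)^{-d}\tau+O(\kappa\tau)$ and $\kappa\tau\geq1$. By \eqref{e:round}, the integer vector
$$\mv(P)-c_1b^d\one-\lfloor b^d/2\rfloor\sum_j\mu(A_j)-z$$
has norm $O(\kappa\tau)$. Hence it equals $\sum_jt_j\mu(A_j)$ with integers $t_j=O(\kappa\tau)$. If $\kappa$ is small enough, then $s_j=\lfloor b^d/2\rfloor+t_j$ lies in $[0,b^d)$, and \eqref{e:reach} gives $z\in\cV(\Z)$.
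\end{proof}

Arbitrary convex bodies need not have a corner. We now show that a corner can be carved out at a proportional cost once a small multiple of their sum is added to each body.

\begin{Prop}\label{P:create}
There is a constant $c_2>0$ with the following property. Let $L_1,\dots,L_n$ be convex bodies, $M=L_1+\dots+L_n$, and $K_i=L_i+\delta M$, where $0<\delta\leq1$. Then for every $0<\varepsilon\leq\Vol_d(M)$ there are convex bodies $K_i'\subseteq K_i$ such that $K'$ has a corner of volume $c_2\delta^{d+1}\varepsilon$ and
$$|\mv(K')-\mv(K)|\leq(n+1)^d\varepsilon.$$
\end{Prop}

\begin{proof}
Translate the bodies so that $0\in L_i\subset\{y_d\geq0\}$. Then $\delta M\subseteq K_i\subseteq2M$. Let $t$ be the smallest number for which the cap $M_t=M\cap\{y_d\leq t\}$ has normalized volume $\varepsilon$. The statement is invariant under invertible linear maps, since they multiply all volumes by the same factor. By John's theorem we may therefore assume that $M_t$ contains a unit ball and has diameter at most $2d$. A rotation restores the half-space $\{y_d\geq0\}$. Now $t\geq2$, and $\varepsilon$ lies between two positive constants.

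Let $\|\cdot\|$ be the Euclidean norm. If $y\in M$ and $y_d>t$, then $(t/y_d)y\in M_t$, and so $\|y\|\leq dy_d$. Hence $\|y\|\leq\max\{4d,dy_d\}$ on $2M$. The set $\frac\delta2M_t$ lies in every $K_i$ and contains a ball of radius $\delta/2$. The center $p$ of this ball satisfies $p_d\leq\delta t/2$ and $\|p\|\leq d\delta$. Therefore
\begin{equation}\label{e:cone}
\|y-p\|\leq\frac{3d}{\delta}\,y_d\leq\frac{6d}{\delta}(y_d-p_d)\quad\text{for all }y\in K_i\text{ with }y_d\geq\delta t.
\end{equation}

Let $\Sigma\subset\R^{d-1}$ be a regular simplex centered at the origin with inradius $6d/\delta$, and let $\Gamma$ be the cone over $\Sigma\times\{1\}$. Put $K_i'=K_i\cap(p+\Gamma)$. The circumradius of $\Sigma$ is less than $6d^2/\delta$, so the simplex $S=\Gamma\cap\{y_d\leq\delta^2/(14d^2)\}$ lies within distance $\delta/2$ of the origin. Thus $p+S\subseteq K_i'$ for all $i$, and $S$ is a corner of $K'$. Its volume is a constant multiple of $\delta^{2d}\delta^{-(d-1)}=\delta^{d+1}$.

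It remains to compare the mixed volumes. Let $x\in M\setminus M_t$, and write $x=l_1+\dots+l_n$ with $l_i\in L_i$. The point $l_i+\delta x\in K_i$ has last coordinate at least $\delta t$, so it lies in $K_i'$ by \eqref{e:cone}. Summing over $i$, we get
$$(1+n\delta)(M\setminus M_t)\subseteq\sum_iK_i'\subseteq\sum_iK_i=(1+n\delta)M.$$
Consequently, $\sum_\alpha\binom d\alpha\big(\V_\alpha(K)-\V_\alpha(K')\big)\leq(1+n\delta)^d\varepsilon$. Every term of this sum is non-negative, and the claim follows.
\end{proof}

\section{The volume polynomial}\label{S:main}

In this section we compare $\cV(\Z)$ with $\cV\cap\Z^N$. We begin with the cases $n=2$ and $d=2$, where a cube $\cQ(K,\tau)$ can be centered at any given interior point of $\cV$. This gives corrected versions of the two conjectures of \cite{SS}, with any number of polygons in place of three.

\begin{Th}\label{T:layer}
Let $n=2$ and $\theta=\frac1{2d+2}$, or let $d=2$ and $\theta=\frac1{15}$. Then every exceptional point $z$ lies within distance $O(|z|^{1-\theta})$ of the boundary of $\cV$.
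\end{Th}

\begin{proof}
Let $z\in\Z^N$ and $H=|z|>0$, and suppose that $B(z,\rho H)\subseteq\cV$. All coordinates of $z$ are then at least $\rho H$, so $\rho\leq1$. We must show that $z\in\cV(\Z)$ if $\rho H^\theta$ exceeds a suitable constant.

\smallskip\noindent{\it Case 1: $n=2$.} Let $\tau=c\rho^2H$ with a small constant $c\leq 1/8$. Then $z+\tau\xi=(a_0,\dots,a_d)$ lies in $\cV$, and $\rho H/2\leq a_i\leq2H$ for all $i$. The ratios $\lambda_k=a_k/a_{k-1}$ are non-increasing. Shephard's simplices \cite{Shephard}
\begin{equation}\label{e:shephard}
K_1=a_0^{1/d}\Delta,\qquad K_2=a_0^{1/d}\conv\{0,\lambda_1e_1,\dots,\lambda_de_d\}
\end{equation}
satisfy $\V(K_1[d-i],K_2[i])=a_0\lambda_1\cdots\lambda_i=a_i$. They have a corner of volume
$$a_0\prod_k\min\{1,\lambda_k\}=\frac{a_0a_d}{\max_ia_i}\geq\frac{\rho^2H}8\geq\tau.$$
The point $z$ is the center of $\cQ(K,\tau)$, and \eqref{e:large} holds when $\rho^{2d+2}H$ is large.

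\smallskip\noindent{\it Case 2: $d=2$.} Identify $\R^N$ with the space of symmetric $n\times n$ matrices. For a non-negative $n\times n$ matrix $G$, the tuple $GK=(\sum_jG_{ij}K_j)_i$ satisfies $\mv(GK)=G\,\mv(K)\,G^T$. Every matrix in $\cV$ has at most one positive eigenvalue. Applying this to $z+\frac12\rho HI$, we see that $n-1$ eigenvalues of $z$ are at most $-\rho H/2$. The trace of $z$ is non-negative, so the remaining eigenvalue is at least $\rho H/2$. Hence $z^{-1}=O(1/(\rho H))$.

Let $D$ be obtained from $I$ by adding $\delta=c\rho$ to every entry. We choose the constant $c\leq 1$ so small that $D^{-2}zD^{-2}\in B(z,\rho H/2)$. Then $D^{-2}zD^{-2}=\mv(L)$ for some tuple $L$. Apply Proposition~\ref{P:create} with $\varepsilon=c'\rho^2H$, where the constant $c'$ is much smaller than $c$. We obtain a tuple $K'$ with a corner of volume $\tau=c_2\delta^3\varepsilon$ such that
$$Y:=D\,\mv(K')\,D=z+O(\varepsilon).$$
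The matrix $X=(z+\tau\xi)Y^{-1}$ equals $I+O(c'\rho)$. Let $G=I+O(c'\rho)$ be its square root, given by the binomial series. From $XY=YX^T$ we get $GY=YG^T$, and hence $GYG^T=XY=z+\tau\xi$. Since $c'$ is small compared with $c$, we have $GD\geq I$ entrywise. Therefore the tuple $K''=GDK'$ is well defined and retains the corner of $K'$. The point $z$ is the center of $\cQ(K'',\tau)$. As $\tau$ is a constant multiple of $\rho^5H$, condition \eqref{e:large} holds when $\rho^{15}H$ is large.
\end{proof}

In these two cases $\cV$ is semialgebraic \cite[Thm.~1.2]{Folkerts}, so $[0,H]^N$ contains only $O(H^{N-\theta})$ exceptional points. For general $n$ and $d$ we cannot prescribe the position of the cubes. Instead, we use the fact that they are available at every scale.

\begin{Th}\label{T:main}
Let $n,d\geq2$.
\begin{enumerate}
\item[(a)] There is an open cone $\cU\subset\R^N$, contained and dense in $\cV_{n,d}$, such that $\cV_{n,d}\setminus\cU$ has measure zero and every closed cone contained in $\cU\cup\{0\}$ has only finitely many exceptional points.
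\item[(b)] For every $0<\gamma<\frac1{(d+1)N}$, the number of exceptional points in $[0,H]^N$ is $O_\gamma\big(H^N(\log H)^{-\gamma}\big)$.
\end{enumerate}
In particular, $\cV_{n,d}(\Z)$ has density one in $\cV_{n,d}\cap\Z^N$, and \eqref{e:count} holds.
\end{Th}

\begin{proof}
For $0<\delta\leq 1$, replacing each body $L_i$ by $(L_i+\delta\sum_jL_j)/(1+n\delta)$ transforms $\mv(L)$ by a linear map $\Phi_\delta$ of $\R^N$. Its matrix is non-negative, has row sums $1$, and equals $I+O(\delta)$. Thus $\Phi_\delta$ does not increase the norm, it maps $\cV_H=\cV\cap[0,H]^N$ into itself, and $|\det\Phi_\delta|=1-O(\delta)$. We claim that there is a constant $c_3\in(0,1)$ with the following property.

\smallskip
\begin{itemize}
\item[$(*)$] If $y\in\Phi_\delta\cV$ and $0<\rho\leq|y|$, then $B(y,\rho)$ contains a cube $\cQ(K',\tau)$, where $K'$ has a corner of volume $\tau=c_3\delta^{d+1}\rho$ and $|\mv(K')|\leq|y|$.
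\end{itemize}
\smallskip

\noindent Indeed, $y=\mv(K)$ for a tuple $K$ as in Proposition~\ref{P:create}, and $|y|\leq2^d\Vol_d(M)$. That proposition gives a cube $\cQ(K',\tau)$ with $\tau=c_2\delta^{d+1}\varepsilon$, all of whose points are within $O(\varepsilon)$ of $y$. It suffices to take for $\varepsilon$ a small constant multiple of $\rho$.

\smallskip\noindent{\it Proof of} (a). Let $\cU$ be the union of the cubes $\cQ(K,\tau)$ over all $\tau>0$ and all tuples $K$ with a corner of volume $\tau$. We have $s\cQ(K,\tau)=\cQ(s^{1/d}K,s\tau)$ for $s>0$, so $\cU$ is an open cone. For all large $s$ the dilated cube satisfies \eqref{e:large}. Hence all but finitely many integer points of the cone over $\cQ(K,\tau)$ lie in $\cV(\Z)$. In particular, the rational points of $\cU$ lie in $\cV$, and so $\cU\subseteq\cV$ because $\cV$ is closed. By compactness, the non-zero points of a closed cone in $\cU\cup\{0\}$ are covered by finitely many of these cones, which gives the finiteness statement.

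By $(*)$, every non-zero point of $\Phi_\delta\cV$ lies in the closure of $\cU$. Letting $\delta\to0$, we see that $\cU$ is dense in $\cV$. Also by $(*)$, no non-zero point of $\Phi_\delta\cV$ is a density point of the closed set $\cV\setminus\cU$. By the Lebesgue density theorem, $\Phi_\delta\cV\setminus\cU$ has measure zero. Thus
$$\vol_N(\cV_1\setminus\cU)\leq\vol_N(\cV_1\setminus\Phi_\delta\cV_1)=O(\delta)$$
for every $\delta$, and $\cV\setminus\cU$ has measure zero.

\smallskip\noindent{\it Proof of} (b). Let $H$ be large, $\delta=(\log H)^{-\gamma}$, and $\eta=\frac1{3(d+1)}$. The open set $W=\cV_H+B(0,\frac12)$ satisfies
$$\Phi_\delta W\subseteq\Phi_\delta\cV_H+B(0,\tfrac12)\subseteq W.$$
If $z\in\cV_H\cap\Z^N$ is at distance at least $1$ from $\Phi_\delta\cV_H$, then $B(z,\frac12)\subseteq W\setminus\Phi_\delta W$. The number of such $z$ is therefore at most $(1-|\det\Phi_\delta|)\vol_N(W)=O(\delta H^N)$. The number of integer points with $|z|<2H^{1-\eta}$ is also $O(\delta H^N)$. It remains to bound the set $E$ of all other exceptional points in $[0,H]^N$.

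Put $\lambda=\kappa c_3\delta^{d+1}/4$. Let $z\in E$ and $H^{1-2\eta}\leq\rho\leq H^{1-\eta}$. Choose $y\in\Phi_\delta\cV_H$ with $|y-z|<1$, and apply $(*)$ to $B(y,\rho/2)\subseteq B(z,\rho)$. Since $(1-2\eta)(1+1/d)>1$, the resulting cube satisfies \eqref{e:large}. By Proposition~\ref{P:cube}, $B(z,\rho)$ contains an open cube of radius $2\lambda\rho$ that misses $E$.

Let $\rho_j=\lambda^jH^{1-\eta}$ and $E_j=E+B(0,\rho_j)$ for $0\leq j\leq J$, where $J=\lfloor\eta\log H/\log(1/\lambda)\rfloor$. Then $\rho_J\geq H^{1-2\eta}$. Fix $j<J$ and take a maximal family of disjoint cubes $B(z,\rho_j)$ with $z\in E$. Say it has $k$ members. The concentric cubes of radius $3\rho_j$ cover $E_j$, so $\vol_N(E_j)\leq k(6\rho_j)^N$. Each member of the family contains a cube of radius $2\rho_{j+1}$ that misses $E$, and hence a cube of radius $\rho_{j+1}$ that misses $E_{j+1}$. Therefore
$$\vol_N(E_j\setminus E_{j+1})\geq k(2\lambda\rho_j)^N\geq(\lambda/3)^N\vol_N(E_j).$$
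It follows that
$$\#E\leq\vol_N(E_J)\leq\exp\big(-(\lambda/3)^NJ\big)\,(3H)^N.$$
The quantity $\lambda^NJ$ has order $(\log H)^{1-\gamma(d+1)N}/\log\log H$. Hence $\#E=o(\delta H^N)$, which proves (b).

\smallskip
By (a), the set $\cV_1$ has non-empty interior and its boundary has measure zero. Thus $\#(\cV_H\cap\Z^N)\sim\vol_N(\cV_1)H^N$, and the last assertion follows from (b).
\end{proof}

\section{Exceptional polynomials}\label{S:exceptional}

In this section we show that $\cV_{n,d}(\Z)$ has no simple exact description. We say that a subset of $\Z^N$ is {\it described by inequalities and congruences} if it is a finite Boolean combination of cosets of finite-index subgroups and of sets $\{g\geq0\}$, where $g$ is a real polynomial. Without the cosets, this is the notion that Sj\"oberg and Ziegler \cite{SZ} studied for $f$-vectors. We need one family of examples in the plane and one in higher dimensions.

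\begin{Lem}\label{L:three}
Let $q$ be a prime and $t\in\Z_{>0}$. Put $m=q^2$, $a=1+qt$, $b=1+q(q-1)t$, and $c=2t+2(q-1)t^2$. Then the matrix
$$\begin{pmatrix}0&m&b\\ m&0&a\\ b&a&c\end{pmatrix}$$
lies in $\cV_{3,2}$. It lies in $\cV_{3,2}(\Z)$ if and only if $q$ divides $t$.
\end{Lem}

\begin{proof}
Note that $mc=2ab-2$. Take the segments $[0,me_1]$, $[0,me_2]$, and the hexagon
$$\conv\{(1,0),\,(a,0),\,(a,b-1),\,(a-1,b),\,(0,b),\,(0,1)\}.$$
Their mixed areas, divided by $m$, form the given matrix. If $q\mid t$, then $a\equiv b\equiv1\pmod m$. In this case all three are translates of lattice polytopes for the lattice $\{y\in\Z^2:m\mid y_1+y_2\}$, which has index $m$. So the matrix lies in $\cV_{3,2}(\Z)$.

Conversely, let lattice polytopes $P_1,P_2,P_3$ realize the matrix. We may assume that $P_1=[0,p_1]$ and $P_2=[0,p_2]$ with $\det(p_1,p_2)=m$. The lattice length of $P_1$ divides both $m$ and $b$, so $p_1$ is primitive. The map $y\mapsto(\det(y,p_2),\det(p_1,y))$ sends $p_i$ to $me_i$. It sends $P_3$ to a lattice polygon $R$ of normalized area $2ab-2$, whose bounding box we may take to be $[0,a]\times[0,b]$. Let $[x,a-x']\times\{0\}$ be the bottom face of $R$. Its length is divisible by $m$, since $p_1$ is primitive. Being a lattice polygon, $R$ misses the interiors of the triangles
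$$\conv\{(0,0),(x,0),(0,1)\}\quad\text{and}\quad\conv\{(a,0),(a-x',0),(a,1)\}.$$
Hence $x+x'\leq2$, and $a$ is congruent to $0$, $1$, or $2$ modulo $q^2$. Since $a=1+qt$, this forces $q\mid t$.
\end{proof}

The first half of the next proof goes back to the work of Bol and Favard on tangential bodies, see \cite[Sec.~7.6]{Schneider}. See also the criterion for strict monotonicity in \cite{BS}.

\begin{Lem}\label{L:two}
Let $d\geq3$ and $q,t\in\Z_{>0}$. Then the sequence $(1,q^{d-1}t,q^{d-2}t^2,\dots,t^d)$ lies in $\cV_{2,d}$. It lies in $\cV_{2,d}(\Z)$ if and only if $q$ divides $t$.
\end{Lem}

\begin{proof}
Put $\lambda=t/q$. The sequence is realized by the simplices \eqref{e:shephard} with $a_0=1$, $\lambda_1=q^{d-1}t$, and $\lambda_2=\dots=\lambda_d=\lambda$. They are lattice simplices if $q\mid t$.

Conversely, let lattice polytopes $P,Q$ realize it. Then $P$ is a unimodular simplex. With $L=\lambda P$ and $v=\Vol_d(Q)=t^d$ we have
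$$\V(L[j],Q[d-j])=v\quad\text{for }0\leq j\leq d-1.$$
Let $r$ be the largest number such that $Q$ contains a translate of $rL$. By monotonicity, $r\leq1$. For $0\leq s<r$ put $Q_s=\{y:y+sL\subseteq Q\}$. Since $Q_s+sL\subseteq Q$ and $d\geq3$, we have $\V(Q_s,Q[d-2],L)\leq(1-s)v$. By the Aleksandrov--Fenchel inequality, the numbers $\V(Q_s[j],Q[d-1-j],L)$ are log-concave in $j$. Hence $\V(Q_s[d-1],L)\leq(1-s)^{d-1}v$. The volume formula for inner parallel bodies \cite[Sec.~7.5]{Schneider} now gives
$$v=d\int_0^r\V(Q_s[d-1],L)\,ds\leq\big(1-(1-r)^d\big)v.$$
Thus $r=1$, and after translating $L$ we have $L\subseteq Q$.

We claim that every edge of $Q$ meets $L$. Suppose the edge $Q^u$ does not, where $u$ is primitive. Then $L$ lies in $Q^-=\{y\in Q:\la u,y\ra\leq h_Q(u)-\varepsilon\}$ for a small rational $\varepsilon>0$. The face $(Q^-)^u$ has dimension $d-1$, so $\V((Q^-)^u[d-2],Q^u)>0$. By \eqref{e:facet},
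$$v=\V(L[d-1],Q)\leq\V(L,Q^-[d-2],Q)<\V(Q,Q^-[d-2],Q)\leq v,$$
a contradiction. As $L\subseteq Q$, it follows that every edge of $Q$ contains a vertex of $L$.

If two vertices of $L$ are vertices of $Q$, then $\lambda$ times a primitive vector is integral, and so $\lambda\in\Z$. Suppose this is not the case. A vertex of $L$ that is not a vertex of $Q$ lies on at most one edge of $Q$, and $Q$ has at least $\binom{d+1}2>d+1$ edges. So exactly one vertex $p$ of $L$ is a vertex of $Q$, and at most $d$ edges of $Q$ avoid $p$. A facet $F$ of $Q$ that avoids $p$ has at least $\binom d2$ edges. Hence $d=3$, and $F$ contains the other three vertices of $L$. The lattice distance from $p$ to the plane of $F$ then equals $\lambda$, so again $\lambda\in\Z$.
\end{proof}

\begin{Th}\label{T:no}
Let $n,d\geq1$. The set $\cV_{n,d}(\Z)$ is described by inequalities and congruences if and only if $n=1$, $d=1$, or $n=d=2$.
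\end{Th}

\begin{proof}
The cases $n=1$ and $d=1$ are trivial, and the case $n=d=2$ is \cite[Thm.~4.2]{SS}. In any other case, suppose that a description exists, and choose $m\geq 1$ such that all subgroups used in it contain $m\Z^N$. For every map $z:\Z\to\Z^N$ given by integer polynomials, the set $\{t>0:z(t)\in\cV(\Z)\}$ is then eventually periodic with period $m$.

Take a prime $q>m$, and let $z(t)$ be the family of Lemma~\ref{L:three} if $d=2$, or of Lemma~\ref{L:two} if $d\geq3$. We regard it as a family of polynomials in $n$ variables. This does not affect realizability, since the extra polytopes can be deleted or taken to be points. The set above consists of the multiples of $q$, so it is not eventually periodic with period $m$.
\end{proof}

With more polygons the exact problem becomes computationally hard. A hardness result of a different kind, for equality in the Aleksandrov--Fenchel inequality in growing dimension, is due to Chan and Pak \cite{CP}. Here $n$ and $d$ are fixed.

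\begin{Th}\label{T:NP}
Fix $d=2$ and $n\geq9$, or $d\geq3$ and $n\geq10$. It is NP-hard to decide whether a point of $\cV_{n,d}\cap\Z^N$, given in binary, lies in $\cV_{n,d}(\Z)$.
\end{Th}

\begin{proof}
Manders and Adleman \cite{MA} proved that it is NP-complete to decide, given $a,b,c\in\Z_{>0}$, whether $x^2\equiv a\pmod b$ for some integer $0\leq x\leq c$. Put $T=a+bc^2$. By the four squares theorem, the question is equivalent to the solvability in integers of
\begin{equation}\label{e:MA}
w_1^2+b(w_2^2+w_3^2+w_4^2+w_5^2)=T,\qquad|w_1|\leq c.
\end{equation}

Let $(s_1,\dots,s_6)=(0,1,1+b,1+2b,1+3b,1+4b)$. Put $v_0=(0,1)$, $v_j=(1,s_j)$ for $1\leq j\leq6$, and $I_j=[0,v_j]$. Let $Z=\sum_{j=0}^6m_jI_j$, where $m_0=12T(1+4b)$, $m_1=c$, and $m_2=\dots=m_6=2T$. Consider the quadratic form
$$f(x_0,\dots,x_8)=\Vol_2\Big(\sum_{j=0}^6x_jI_j+(x_7+x_8)Z\Big)-2T(x_7-x_8)^2.$$
Its matrix is integral and can be computed in polynomial time. We show that $f\in\cV_{9,2}(\Z)$ if and only if \eqref{e:MA} has an integer solution.

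Given $t_0,\dots,t_6$ with $|t_j|\leq m_j$ and $\sum_jt_jv_j=0$, let $R_t$ be the polygon whose counterclockwise edge vectors are $(m_j+t_j)v_j$ and $-(m_j-t_j)v_j$. It has the same widths as $Z$, so $\V(R_t,I_j)=\V(Z,I_j)$ for all $j$. Also, $R_t+R_{-t}$ is a translate of $2Z$. Put $w_j=t_1+\dots+t_j$, $\sigma_j=m_1+\dots+m_j$, and $\sigma=\sigma_6$. The area of a polygon is expressed through the gaps between its slopes in \cite[Lem.~3.3]{Folkerts}. In our case that formula reads
$$\Vol_2(R_t)=2m_0\sigma+\sum_{j=1}^5(s_{j+1}-s_j)\sum_\pm(\sigma_j\pm w_j)(\sigma-\sigma_j\mp w_j).$$
Consequently,
\begin{equation}\label{e:area}
\Vol_2(R_t)=\Vol_2(Z)-2\big(w_1^2+b(w_2^2+\dots+w_5^2)\big).
\end{equation}

Let $w$ be a real solution of \eqref{e:MA}. Put $w_0=w_6=0$, $t_j=w_j-w_{j-1}$ for $1\leq j\leq6$, and $t_0=-\sum_{j\geq1}s_jt_j$. Then $|t_j|\leq m_j$ and $\sum_jt_jv_j=0$. The function $\varphi=h_{R_t}-h_Z$ satisfies $\V(\varphi,I_j)=0$ and, by \eqref{e:area}, $\V(\varphi,\varphi)=-2T$. So $f$ is the volume polynomial of $I_0,\dots,I_6,R_t,R_{-t}$. Real solutions always exist, whence $f\in\cV_{9,2}$. An integer solution gives $f\in\cV_{9,2}(\Z)$.

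Conversely, let lattice polytopes $P_0,\dots,P_8$ realize $f$. Then $P_0,\dots,P_6$ are segments. Since $\V(P_0,P_j)=1$ for $1\leq j\leq6$, we may assume that $P_0=I_0$ and $P_j=[0,(1,s_j')]$ with $s_1'=0$. We have $|s_i'-s_j'|=|s_i-s_j|$ for all $i,j$, so after a reflection $P_j=I_j$ for $0\leq j\leq6$. From the coefficients of $f$ we read off
$$\V(P_7,I_j)=\V(P_8,I_j)=\V(Z,I_j),\qquad \Vol_2(P_7+P_8)=\Vol_2(2Z).$$
Hence $\V(P_7+P_8,2Z)=\Vol_2(2Z)$ as well. By the equality case of Minkowski's inequality, $P_7+P_8$ is a translate of $2Z$. So the edge vectors of $P_7$ are $(m_j+t_j)v_j$ and $-(m_j+t_j')v_j$ for some integers $t_j,t_j'\in[-m_j,m_j]$.

The difference body of $P_7$ is a translate of $Z'=\sum_j(2m_j+t_j+t_j')I_j$, and it satisfies $\V(Z',I_j)=\V(2Z,I_j)$ for all $j$. This gives $\Vol_2(Z')=\V(Z',2Z)=\Vol_2(2Z)$. Thus $Z'$ is a translate of $2Z$, so $t'=-t$ and $P_7$ is a translate of $R_t$. Finally, $\Vol_2(P_7)=\Vol_2(Z)-2T$ and $|w_1|=|t_1|\leq c$, so \eqref{e:area} gives an integer solution of \eqref{e:MA}.

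For $d\geq3$ we use the polynomial $\binom d2f\cdot x_9^{d-2}$. A realization of $f$ in $\R^2$, together with the standard simplex in the complementary $\R^{d-2}$, realizes it. Conversely, let lattice polytopes $P_0,\dots,P_9$ realize it. Its degree in $x_0,\dots,x_8$ is $2$, so $P_0+\dots+P_8$ is two-dimensional \cite[Lem.~2.2]{Folkerts}. We may thus assume that $P_0,\dots,P_8$ lie in one lattice plane. For $i,j\leq8$, the number $\V(P_i,P_j,P_9[d-2])$ is the normalized mixed area of $P_i,P_j$ in this plane times a fixed integer, namely the normalized volume of the projection of $P_9$ along the plane. Taking $(i,j)=(0,1)$ shows that this integer is $1$, and so $f\in\cV_{9,2}(\Z)$. Larger values of $n$ are handled by adding points.
\end{proof}

\section{Connection to intersection numbers}\label{S:application}

In this section we restate our results in terms of intersection theory, as is done for two curves in \cite[Sec.~5]{SS}.

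\subsection{Toric divisors and tropical hypersurfaces}
Lattice polytopes $P_1,\dots,P_n$ in $\R^d$ define globally generated divisors $D_1,\dots,D_n$ on any smooth projective toric variety whose fan refines their normal fans. The intersection numbers of these divisors are $(D_1^{\alpha_1}\cdots D_n^{\alpha_n})=\V_\alpha(P)$, see \cite[Sec.~5.4]{Fulton}. The same numbers are the stable intersection numbers of tropical hypersurfaces with Newton polytopes $P_1,\dots,P_n$, see \cite[Sec.~4.6]{MS}. Theorem~\ref{T:main} therefore gives the following.

\begin{Th}
For all $z\in\cV_{n,d}\cap\Z^N$ outside a set of density zero, there are globally generated divisors $D_1,\dots,D_n$ on a smooth projective toric variety of dimension $d$ with $(D_1^{\alpha_1}\cdots D_n^{\alpha_n})=z_\alpha$ for all $\alpha$. There are also $n$ tropical hypersurfaces in $\R^d$ with these intersection numbers.
\end{Th}

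\subsection{Curves in the torus}
Generic curves in $(\C^*)^2$ with Newton polygons $P_i$ and $P_j$ meet in $\V(P_i,P_j)$ points. So the pairwise intersection numbers of $n$ such curves form the set $\pi(\cV_{n,2}(\Z))$, where $\pi$ forgets the diagonal of a symmetric matrix. Averkov and Soprunov \cite[Thm.~3.2]{AS} proved that $\pi(\cV_{4,2})$ consists of the non-negative sextuples $(v_{ij})$ that satisfy the Pl\"ucker-type inequalities
\begin{equation}\label{e:plucker}
v_{ij}v_{kl}+v_{ik}v_{jl}\geq v_{il}v_{jk}\quad\text{for }\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}
Gerrity and Soprunov \cite{GS} found integer solutions of \eqref{e:plucker} that do not come from lattice polygons. Such solutions are rare.

\begin{Th}
The set $\pi(\cV_{n,2}(\Z))$ has density one among the integer points of $\pi(\cV_{n,2})$. In particular, almost every non-negative integer solution of \eqref{e:plucker} is the sextuple of intersection numbers of four generic curves in $(\C^*)^2$.
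\end{Th}

\begin{proof}
Let $\Omega$ be the image under $\pi$ of the interior of $\cV_{n,2}$. It is an open cone, and it is dense in $\pi(\cV_{n,2})$ by Theorem~\ref{T:main}(a). It is also semialgebraic \cite[Thm.~1.2]{Folkerts}, so its boundary has measure zero. It is therefore enough to show that each $y\in\Omega$ has a conic neighborhood in which all large integer points lie in $\pi(\cV_{n,2}(\Z))$.

Choose $z$ and $\rho>0$ with $\pi(z)=y$ and $B(z,2\rho)\subseteq\cV_{n,2}$. For large $s$, every integer point of $B(sy,s\rho)$ lifts to an integer point of $B(sz,s\rho)$. This lift lies in $\cV_{n,2}(\Z)$ by Theorem~\ref{T:layer}.
\end{proof}

\section{Conclusion}\label{S:conclusion}

For every $n$ and $d$, the discrete and the continuous Heine--Shephard problems have the same answer up to a set of density zero. The exact agreement found in \cite{SS} is special to two polygons.

What remains open is the location of the exceptional points when $n,d\geq3$. The proof of Theorem~\ref{T:layer} shows that the cone $\cU$ is the whole interior of $\cV_{n,d}$ if $n=2$ or $d=2$. In the other cases we have proved only that $\cU$ has full measure, because Proposition~\ref{P:create} controls the size of the change in the mixed volumes but not its direction. We expect that the exceptional points always stay near the boundary.

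\begin{Conj}
For all $n,d\geq 3$, every closed cone whose non-zero points lie in the interior of $\cV_{n,d}$ contains only finitely many exceptional points.
\end{Conj}

\end{document}
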